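\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Hyper}{\mathbb H}
\newcommand{\Ball}{\mathbb B}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathbf A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PV}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

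\title[Frobenius structures on the spaces of closed 1-forms]{Analytic Frobenius manifold structures\\ on the spaces of closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed holomorphic 1-form with compact zero set on a K\"ahler manifold of any dimension. If a primitive class exists, for example if the canonical bundle is trivial near the zeros, we show that the extended deformation space of the form is a holomorphic Frobenius manifold. No condition at infinity is imposed. The structures of Krichever--Fedorov, K.~Saito, and Barannikov--Kontsevich are special cases. For curves, we also prove that the normalized differentials are primitive on a dense subset of every space of abelian integrals.
\end{abstract}

\maketitle

\section{Introduction}
A Frobenius manifold~\cite{Dubrovin} carries a flat metric and an associative product of vector fields, whose structure constants are the third derivatives of one function. On the B-side of mirror symmetry such structures live on deformation spaces. Three sources of them are classical: unfoldings of isolated singularities~\cite{KSaito,MSaito}, extended moduli spaces of compact Calabi--Yau manifolds~\cite{BK}, and spaces of abelian integrals with fixed periods~\cite{Krichever}.

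R.~Fedorov~\cite{Fedorov} derived the third structure from the twisted de Rham complex of a meromorphic differential on a curve. He proposed to extend the construction to higher dimension so that it would connect the other two. We carry this out, staying in the analytic category.

\subsection{Moduli spaces of closed 1-forms}
We study pairs $(X,\omega)$, where $X$ is a K\"ahler manifold and $\omega$ is a closed holomorphic 1-form with compact zero set. The zeros need not be isolated, and $X$ need not be compact, complete, or algebraic. We construct holomorphic pencils of connections and holomorphic Frobenius structures on the germ of the extended deformation space. The only further hypothesis is the existence of a primitive class, and this hypothesis is necessary for a primitive section to exist.

Much is known at the level of formal power series. Katzarkov, Kontsevich, and Pantev~\cite{KKP2} proved unobstructedness for tame compactified Landau--Ginzburg models. Li and Wen~\cite{LiWen} constructed formal Frobenius manifolds for $\omega=df$, when $X$ is a complete Calabi--Yau manifold of bounded geometry and $f$ is strongly elliptic at infinity. See also~\cite{FanWang} for the Hodge theory of models of Novikov type. Mochizuki~\cite{Mochizuki} proved Hodge-to-de Rham degeneration with no condition at infinity. We use his theorem. Given it, the formal part of our construction follows~\cite{BK,Barannikov,LLS}, and our treatment of obstructions is a variant of the arguments in~\cite{KKP1,IM}.

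The main new point is \emph{convergence}. Analytic structures are known for isolated critical points~\cite{MSaito,DS}, under a generation hypothesis~\cite{HM}, and in the semisimple conformal case~\cite{Cotti}. For a general compact critical set, the recent lectures~\cite[\S8.4]{Atoms} take the analytic realization of the Gauss--Manin system as a hypothesis. We construct such a realization in the K\"ahler case, including the connection along the spectral parameter $z$.

The proof rests on a Gevrey estimate for the Gauss--Manin connection. It is obtained from homotopies that depend on the order in $z$, in the spirit of the cut-off functions of Ehrenpreis. That Gevrey estimates suffice for Birkhoff factorization is an idea due to Malgrange~\cite{Malgrange} and, in quantum cohomology, to Iritani~\cite{Iritani}.

Finally, we answer a question about curves left open in~\cite[\S6.2]{Fedorov}. The normalized differentials define Frobenius structures on certain open sets $\hat\A_k$, which were shown there to be non-empty for generic periods or for poles of high order. We prove that they are always dense.

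\section{Preliminaries and the main construction}
\subsection{Pencils of connections}
All vector spaces and parameter spaces are $\Z/2$-graded. Commutators, symmetry, and adjoints are understood in the graded sense.

\begin{definition}
A \emph{pencil of connections} on a complex supermanifold $\M$ is a holomorphic vector bundle with a family of flat connections $\nabla_\infty+\Phi/z$, $z\in\Pro^1\setminus0$. An even $\nabla_\infty$-flat section $\rho$ is \emph{primitive} if $\xi\mapsto\Phi_\xi\rho$ identifies $\T_\M$ with the bundle.
\end{definition}

As in~\cite{Fedorov}, a Frobenius manifold has a flat metric, a flat unit, and a potential, but is not required to have an Euler field.

\subsection{Main objects}\label{mainobj}
Let $X$ be a K\"ahler manifold of dimension $d$. Let $\omega$ be a closed holomorphic 1-form on $X$ whose zero set $Z$ is compact. Set
\begin{gather*}
J=\Hyper^\bullet(X,(\wedge^\bullet\T_X,\omega\lrcorner)),\qquad
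H=\Hyper^\bullet(X,(\Omega_X^\bullet,\omega\wedge)),\\
\HH_0=\Hyper^\bullet(X,(\Omega_X^\bullet[[z]],z\partial+\omega\wedge)).
\end{gather*}
Functions are even in the first complex, and $d$-forms are even in the other two. The algebra $J$ acts on $H$ by contraction. All three spaces depend only on a neighborhood of $Z$.

The local primitives of $\omega$ are locally constant on $Z$, and those vanishing on $Z$ glue. Hence $\omega=df$ near $Z$. Mochizuki's theorem~\cite[Lemma~1.2, Theorem~1.6]{Mochizuki} says that for a holomorphic function $f$ with compact critical set on a K\"ahler manifold, the hypercohomology of $(\Omega^\bullet[[z]],z\partial+df\wedge)$ is a free $\C[[z]]$-module of finite rank. Thus $\HH_0$ is free and $\HH_0/z\HH_0=H$. The module $\HH_0$ has a higher residue pairing $(\cdot,\cdot)$, which reduces to a non-degenerate form $\langle\cdot,\cdot\rangle$ on $H$; see~\S\ref{pairing}.

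\begin{definition}\label{defs}
(1) An even class $\rho\in H$ is \emph{primitive} if the map $J\to H$, $a\mapsto a\rho$, is bijective.

(2) A class in $\HH_0$ is \emph{Gevrey} if there are a relatively compact neighborhood $O$ of $Z$ and a constant $C$ with the following property. For every $k\ge1$ the class is represented on $O$ modulo $z^k$ by a Dolbeault cocycle $\sum_{j<k}\alpha_jz^j$ with $\|\alpha_j\|_{C^1(O)}\le C^{j+1}k^j$.

(3) A \emph{splitting} is an even $\C[[z]]$-linear isomorphism $s:H[[z]]\to\HH_0$ equal to the identity modulo $z$. It is \emph{Gevrey} if $s(H)$ consists of Gevrey classes. It is \emph{good} if $(su,sv)=\langle u,v\rangle$ for $u,v\in H$.
\end{definition}

A holomorphic volume form near $Z$ gives a primitive class. A cocycle that is polynomial or convergent in $z$ gives a Gevrey class.

In~\S\ref{construction} we recall the extended deformations of $(X,\omega)$ and their Gauss--Manin system $(\HH,\nabla)$, whose fiber at the origin is $\HH_0$. We shall prove the following.

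\begin{theorem*}
Assume that $H$ contains a primitive class.

{\rm(a)} The extended deformations of $(X,\omega)$ are unobstructed. Their formal moduli space is the completion of a canonical smooth analytic germ $\M$ with $\T_0\M=J$. Every Gevrey splitting extends uniquely to a trivialization of $\HH$ in which $\nabla$ is the trivial connection plus $\Phi/z$, with $\Phi$ independent of $z$. This is a holomorphic pencil of connections on $\M$.

{\rm(b)} Good Gevrey splittings exist. Any such splitting, together with any primitive class, makes $\M$ a holomorphic Frobenius manifold. The multiplication is independent of both choices.

{\rm(c)} Let $\omega=df$ near $Z$. A good Gevrey splitting can be chosen so that the connection along $z$ also converges: $z^2\nabla_z=z^2\partial_z+U$, where $U$ is a polynomial in $z$ with coefficients holomorphic on $\M$.
\end{theorem*}

\begin{remarks}
(1) The value of a primitive section at the origin is a primitive class. The K\"ahler condition is used only through the freeness of $\HH_0$, without which $\HH$ is not a vector bundle. So the theorem holds on any complex manifold on which these two necessary conditions are satisfied.

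(2) An Euler field would come from a splitting with $\deg_zU\le1$ and a homogeneous primitive class. We do not prove that these exist in general.
\end{remarks}

\subsection{Notation}
Let $\E$ be the space of smooth complex forms on $X$, with the parity shifted by $d$. Let $\PV$ be the algebra of smooth $(0,\bullet)$-forms with values in $\wedge^\bullet\T_X$. We regard its elements as operators on $\E$. Put $D=\bar\partial+\omega\wedge$. For $a,b\in\PV$ the operators
\[
Da:=[D,a],\qquad\{a,b\}:=[[\partial,a],b]
\]
belong to $\PV$; the second is the Schouten bracket. The complexes $(\PV,D)$, $(\E,D)$, and $(\E[[z]],D+z\partial)$ compute $J$, $H$, and $\HH_0$. We write $\E(Y)$ for the forms on an open set $Y$, $\E_c(Y)$ for those with compact support, and $\E_N$ for the forms supported in a compact set $N$. The same notation is used for $\PV$.

Let $\gamma_a$ be a homogeneous basis of $J$, let $t^a$ be the dual coordinates, and let $\m\subset\C[[t]]$ be the maximal ideal. We put $\partial_a=\partial/\partial t^a$ and $\R=\sum t^a\partial_a$. The part of a series $u$ of degree $n$ in $t$ is $u^{(n)}$. The letter $C$ denotes various constants.

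\subsection{Main construction}\label{construction}
For an even series $\Gamma\in\m\PV[[t]]$ we have
\begin{equation}\label{conj}
e^{-\Gamma/z}(D+z\partial)e^{\Gamma/z}=D_\Gamma+F(\Gamma)/z,
\end{equation}
where
\[
D_\Gamma=D+z\partial+[\partial,\Gamma],\qquad F(\Gamma)=D\Gamma+\tfrac12\{\Gamma,\Gamma\}.
\]
An \emph{extended deformation} is a solution of $F(\Gamma)=0$. It is \emph{miniversal} if $\Gamma^{(1)}$ represents $\sum t^a\gamma_a$. For example, let $\Gamma$ be the sum of a Beltrami differential and a function $g$. Then the equation says that the new complex structure is integrable and that $\omega+dg$ is holomorphic for it. This is a deformation of $(X,\omega)$ with constant periods.

The \emph{Gauss--Manin system} $\HH$ is the cohomology of $(\E[[z,t]],D_\Gamma)$ with the flat connection
\[
\nabla_a=e^{-\Gamma/z}\partial_ae^{\Gamma/z}=\partial_a+z^{-1}\partial_a\Gamma.
\]
Suppose that $\omega=df$, and let $\mu$ act on $(p,q)$-forms by $p-d/2$. The operator $z^2\partial_z-z\mu-f$ commutes with $D+z\partial$. Its conjugate
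\begin{equation}\label{nablaz}
z^2\nabla_z=z^2\partial_z-z\mu-f-\Gamma-[\mu,\Gamma]
\end{equation}
acts on $\HH$ and commutes with the $\nabla_a$.

Two difficulties arise when one asks for convergence. First, elliptic theory is not available at infinity. We deal with this by finding a solution $\Gamma$ that vanishes outside a small neighborhood of $Z$. Second, the frames of $\HH$ that we construct need not converge in $z$. We show that they grow at most factorially, and that this growth disappears on passing to the pencil.

\subsection{Organization of the paper}
The formal theory is in~\S\ref{formal} and the estimates are in~\S\ref{convergence}. In~\S\ref{identifying} we finish the proof of the main theorem and compare it with the three classical constructions. The question about curves is settled in~\S\ref{curves}. The Appendix contains the construction of the homotopies.

\section{The formal construction}\label{formal}
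\subsection{Localization}\label{localization}
Let $N$ be a compact neighborhood of $Z$. On $X\setminus Z$ choose a smooth $(1,0)$-vector field $v$ with $\omega(v)=1$. Then $Dv=1+\bar\partial v$ is invertible and $D(v(Dv)^{-1})=1$. Cutting $v(Dv)^{-1}$ off near $Z$, we get an odd $\kappa\in\PV$ such that
\[
\chi:=1-D\kappa
\]
is supported in $N$. Multiplication by $\kappa$ is a homotopy between $1$ and $\chi$. Hence for every open $Y\supset N$ the inclusions $\E_N\subset\E_c(Y)\subset\E(Y)$ are homotopy equivalences, and the same holds for $\PV$.

A map of complexes of power series is a quasi-isomorphism if it is one modulo $(z,t)$. So $J$, $H$, $\HH_0$, and $\HH$ can be computed on any neighborhood of $Z$, with or without compact supports. For a power series, the support condition is imposed on each coefficient separately.

\subsection{Freeness of $\HH$}
A \emph{contraction} of a complex onto its cohomology is a triple $(\iota,\pi,h)$, where $\iota$ chooses representatives, $\pi$ is a chain map with $\pi\iota=1$, and $1-\iota\pi=[D,h]$.

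\begin{lemma}\label{free}
Let $\Gamma$ be an extended deformation over $R=\C[[t]]/\m^n$ or $R=\C[[t]]$. Put $\vartheta=z\partial+[\partial,\Gamma]$. For any contraction of $(\E(Y),D)$, the maps
\begin{equation}\label{HPL}
\tilde\iota=\sum_{m\ge0}(-h\vartheta)^m\iota,\qquad\tilde\pi=\sum_{m\ge0}\pi(-\vartheta h)^m
\end{equation}
induce mutually inverse isomorphisms between $H\otimes R[[z]]$ and the cohomology of $D_\Gamma$.
\end{lemma}
\begin{proof}
Give $H\otimes R[[z]]$ the differential $\pi\vartheta\tilde\iota$. The perturbation lemma~\cite[2.4]{Crainic}, which needs no side conditions on $h$, says that $\tilde\iota$ and $\tilde\pi$ are quasi-isomorphisms and that $\tilde\iota\tilde\pi$ is homotopic to $1$. It remains to show that this differential is zero, and we may assume that $R$ is Artinian.

After inverting $z$, the operator $D_\Gamma$ is conjugate to $D+z\partial$. Its cohomology therefore has dimension $\dim H\cdot\dim R$ over $\C((z))$. This is the dimension of the whole complex $H\otimes R((z))$, so the differential vanishes.
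\end{proof}

\subsection{Obstructions}
From now on $\rho$ is a primitive class.

\begin{lemma}\label{obstruction}
If $F=F(\Gamma)$ vanishes modulo $\m^n$, then $F^{(n)}$ is $D$-exact.
\end{lemma}
\begin{proof}
The square of~\eqref{conj} is zero. Its coefficient of $z^{-1}$ gives $DF+\{\Gamma,F\}=0$, so $DF^{(n)}=0$. By Lemma~\ref{free}, $\rho$ lifts to $\tilde\rho\in\E[[z,t]]$ such that $\eta=D_\Gamma\tilde\rho$ vanishes modulo $\m^n$. By~\eqref{conj},
\[
(D+z\partial)(ze^{\Gamma/z}\tilde\rho)\equiv z\eta^{(n)}+F^{(n)}\tilde\rho^{(0)}\pmod{\m^{n+1}}.
\]
The right side is thus a cocycle with coefficients in $\E[[z]]$ that becomes exact when $z$ is inverted. As $\HH_0$ has no torsion, it is exact. Setting $z=0$, we get $[F^{(n)}]\rho=0$, whence $[F^{(n)}]=0$.
\end{proof}

Thus miniversal deformations over $\C[[t]]$ exist.

\subsection{The pairing}\label{pairing}
In local coordinates every form is uniquely written as $a\lrcorner\,dx$. Here $dx=dx^1\wedge\dots\wedge dx^d$, and $a$ is a polynomial in the odd variables $\xi_j=\partial/\partial x^j$ and $d\bar x^j$. In these terms $D$ is an odd derivation and $\partial=\sum\partial^2/\partial x^j\partial\xi_j$.

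For $\alpha=a\lrcorner\,dx$ and $\beta=b\lrcorner\,dx$, let $(ab)_{\rm top}$ be the coefficient of the product of all the odd variables. The form $(ab)_{\rm top}\,dx\wedge d\bar x$ does not depend on the coordinates: up to signs determined by the bidegrees, it is the top part of $\alpha\wedge\beta$. Its integral is an even symmetric pairing $\langle\alpha,\beta\rangle$ on $\E_c(X)$.

The elements of $\PV$ are self-adjoint. Integration by parts shows that $\partial$ is self-adjoint and $D$ is skew-adjoint. Hence $[\partial,\Gamma]$ is skew-adjoint. It follows that
\[
(\alpha,\beta):=\langle\alpha(z),\beta(-z)\rangle
\]
descends to $\HH$ and is flat for $\nabla_a$. It is also flat for $z\nabla_z$, because $\mu$ is skew-adjoint. The induced form on $H$ is non-degenerate by Serre duality, since $H$ is finite-dimensional and is computed both with and without compact supports.

\subsection{Independence of the family}\label{independence}
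By the usual order-by-order argument, two miniversal deformations become gauge equivalent after a formal change of the coordinates $t$. This means that they are joined by a path of solutions $\Gamma_u$ with $\partial_u\Gamma_u=D\lambda+\{\Gamma_u,\lambda\}$, where $\lambda\in\m\PV[[t]]$ is odd. Along this path
\[
\nabla_u=\partial_u+z^{-1}\partial_u\Gamma_u=\partial_u-[\partial,\lambda]+z^{-1}[D_{\Gamma_u},\lambda].
\]
So on cohomology $\nabla_u$ has no pole at $z=0$. Parallel transport identifies the two Gauss--Manin systems with their connections and pairings, and it is the identity at $t=0$. We are therefore free to choose $\Gamma$.

\section{Convergence}\label{convergence}
\subsection{Scales}
Fix a complete Riemannian metric on $X$, a compact neighborhood $N$ of $Z$, and a small $r>0$. Put
\[
\delta=\dist(\cdot,N),\qquad V=\{\delta<r\},\qquad W=\{\delta<4r\},\qquad c=1/100.
\]
We can place $\overline W$ inside any given neighborhood of $Z$. We take $r$ so small that every ball $\Ball(x,r)$ with $x\in\overline W$ lies in a chart of a fixed finite system of relatively compact coordinate charts. Derivatives and H\"older norms are computed in these charts. A change of chart alters them by a bounded factor.

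A \emph{scale} on $Y=V$ or $Y=W$ is a positive $c$-Lipschitz function $\ell$ on $Y$ such that $\ell\le cr$, $\ell|_N=cr$, and $\ell\le c\dist(\cdot,X\setminus Y)$. For a section $a$ and $\Ball=\Ball(x,\ell(x))$ put
\[
|a|_{0,x}=\sup_\Ball|a|+\ell(x)^{1/2}[a]_{1/2,\Ball},\qquad
|a|_{1,x}=|a|_{0,x}+\ell(x)|a'|_{0,x}.
\]
Here $[\,\cdot\,]_{1/2,\Ball}$ is the H\"older seminorm and $a'$ is the collection of first derivatives.

\begin{lemma}\label{homotopy}
Let $\F$ be $\PV$ or $\E$. There are a choice $\iota$ of representatives supported in $N$ and a constant $C$ such that, for every scale $\ell$ on $Y$, the complex $(\F(Y),D)$ has a contraction $(\iota,\pi,h=h'+h'')$ with the following properties.

{\rm(a)} The kernel of $h'$ is supported where $\dist(x,y)\le5\min(\ell(x),\ell(y))$, and
\[
|h'a|_{1,x}\le C\sup\{|a|_{0,y}:\dist(x,y)\le10\ell(x)\}.
\]

{\rm(b)} The section $h''a$ is supported in $N$. Both $h''a$ and $\pi a$ depend only on the restriction of $a$ to $\{\delta\le r/2\}$, and
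\[
\|h''a\|_{C^{3/2}}+|\pi a|\le C\sup\{|a|_{0,y}:\delta(y)\le r/2\}.
\]
\end{lemma}

The proof is given in the Appendix. Note that $h$ preserves $\F_c(Y)$ and that $C$ does not depend on $\ell$.

\subsection{A convergent family}
Let $\ell_\infty=c(r-\delta)$. This is a scale on $V$; we extend it by zero to $X$.

\begin{proposition}\label{family}
There is a miniversal deformation $\Gamma=\sum t^\nu\Gamma_\nu$ with
\[
\Gamma_\nu\in\PV_c(V),\qquad\|\Gamma_\nu\|_{C^{3/2}}\le C^{|\nu|},\qquad|\Gamma_\nu|\le C^{|\nu|}\ell_\infty.
\]
\end{proposition}
\begin{proof}
We use Kuranishi's recursion with the contraction attached to $\ell=\ell_\infty$:
\[
\Gamma^{(1)}=\sum t^a\iota(\gamma_a),\qquad
\Gamma^{(n)}=-\frac12\,h\sum_{m=1}^{n-1}\{\Gamma^{(m)},\Gamma^{(n-m)}\}.
\]
If $F(\Gamma)\equiv0$ modulo $\m^n$, then the last sum is exact by Lemma~\ref{obstruction}. Since $Dh=1$ on exact elements, $F(\Gamma)\equiv0$ modulo $\m^{n+1}$. Thus $F(\Gamma)=0$.

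Put $\|a\|=\sup_x\ell(x)^{-2}|a|_{1,x}$. The bracket is of the first order, so
\[
|\{a,b\}|_{0,x}\le C\ell(x)^{-1}|a|_{1,x}|b|_{1,x}\le C\ell(x)^3\|a\|\|b\|.
\]
The values of $\ell$ on $\Ball(x,10\ell(x))$ are comparable. Hence Lemma~\ref{homotopy} gives $\|h\{a,b\}\|\le C\|a\|\|b\|$. The numbers $b_n=\sum_{|\nu|=n}\|\Gamma_\nu\|$ therefore satisfy $b_n\le C\sum_{m=1}^{n-1}b_mb_{n-m}$ for $n\ge2$, and so they grow at most geometrically.

It remains to check that $\|a\|_{C^{3/2}}\le C\|a\|$ for $a\in\PV_c(V)$. We have $|a|\le\ell^2\|a\|$ and $|a'|\le\ell\|a\|$. The H\"older quotient of $a'$ at $x,y$ is bounded by the definition of the norm if $\dist(x,y)<\ell(x)$. Otherwise $\ell(x)+\ell(y)\le3\dist(x,y)$, and the bound for $|a'|$ suffices.
\end{proof}

\subsection{A Gevrey frame}
We use this $\Gamma$ for the rest of the section. A series $u=\sum u_{j\nu}z^jt^\nu$ with coefficients in a finite-dimensional space is \emph{Gevrey} if $|u_{j\nu}|\le C^{1+j+|\nu|}j!$.

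Below $k$ runs over the powers of two. For a series with coefficients in a normed space put
\[
\|u\|_{k,\epsilon}=\sum_{j<k}\sum_\nu|u_{j\nu}|(\epsilon/k)^j\epsilon^{|\nu|}.
\]
This is a submultiplicative norm on series modulo $z^k$. Call a sequence $(u_k)$ \emph{bounded} if $\sup_k\|u_k\|_{k,\epsilon}<\infty$ for some $\epsilon>0$. The normed spaces may depend on $k$. We need three elementary facts.

(i) Products and $t$-derivatives of bounded sequences are bounded. If $(u_k)$ is bounded, so is $(u_{2k})$.

(ii) If $(u_k)$ is bounded and $u_k(0,0)=0$, then $\sup_k\|u_k\|_{k,\epsilon}\to0$ as $\epsilon\to0$. So substituting $u_k$ into a convergent power series gives a bounded sequence.

(iii) A constant sequence $u$ is bounded if and only if $u$ is Gevrey. For one direction use $j!\le k^j$. For the other, given $j\ge1$, take $j<k\le2j$ and use $(2j)^j\le(2e)^jj!$.

\begin{proposition}\label{frame}
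There is an even $\C[[z,t]]$-linear isomorphism $\phi:H[[z,t]]\to\HH$, equal to the identity modulo $(z,t)$, with the following properties.

{\rm(a)} In this frame $z\nabla_a=z\partial_a+A_a$ with $A_a$ Gevrey. The matrix of the pairing is also Gevrey.

{\rm(b)} The map $\phi|_{t=0}$ takes Gevrey series to Gevrey classes. Every Gevrey class for which $\overline W\subset O$ is obtained in this way.
\end{proposition}
\begin{proof}
\emph{Step 1: uniform bounds modulo $z^k$.} Consider the scales
\[
\ell_k=c\min\{\max(r-\delta,\,r/k),\ 4r-\delta\}
\]
on $W$. They decrease with $k$, and $\ell_\infty\le\ell_k$. Put $\|\alpha\|_m=\sup_x|\alpha|_{m,x}$, computed with $\ell_k$. Up to a uniform factor these norms decrease with $k$. Let $(\iota,\pi,h)$ be the contraction of $\E(W)$ attached to $\ell_k$, and let $\iota_k$, $\pi_k$ be the maps~\eqref{HPL}.

Fix a smooth function $\zeta$ supported in $\{\delta<3r\}$ and equal to $1$ on $\{\delta\le2r\}$. Uniformly in $k$ we have
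\begin{equation}\label{bounds}
\begin{gathered}
\|h\alpha\|_1+|\pi\alpha|\le C\|\alpha\|_0,\qquad\|\zeta\partial\alpha\|_0\le Ck\|\alpha\|_1,\\
\|[\partial,\Gamma_\nu]\alpha\|_0+\|\Gamma_\nu\alpha\|_0\le C^{|\nu|}\|\alpha\|_1.
\end{gathered}
\end{equation}
The first inequality is Lemma~\ref{homotopy}. The second holds because $\ell_k\ge cr/k$ on the support of $\zeta$. For the third, Proposition~\ref{family} gives $|\Gamma_\nu|_{1,x}\le C^{|\nu|}\ell_k(x)$, and this cancels the factor $\ell_k(x)^{-1}$ lost in one differentiation.

We claim that $\iota_k$ and $\pi_k$ do not change modulo $z^k$ if $\vartheta$ is replaced in~\eqref{HPL} by $\vartheta'=z\zeta\partial+[\partial,\Gamma]$. Let $X_m=\{\delta\le r+mr/(10k)\}$. By Lemma~\ref{homotopy}, $h$ takes forms supported in $X_m$ to forms supported in $X_{m+1}$. Likewise, $h\alpha$ near $X_m$ depends only on $\alpha$ near $X_{m+1}$. The values of $\iota$ and $[\partial,\Gamma]$ are supported in $X_0$, while $\pi\alpha$ and $[\partial,\Gamma]\alpha$ depend only on $\alpha|_{X_0}$. A term of~\eqref{HPL} that survives modulo $z^k$ has fewer than $k$ factors $z\partial$. So each of them matters only near $X_k$, where $\zeta=1$. This proves the claim.

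By~\eqref{bounds}, the sequences $h\vartheta'$ and $\vartheta'h$ are bounded, and they have no constant term. By (ii), $\iota_k$ is bounded as a map into the norm $\|\cdot\|_1$, and $\pi_k$ is bounded as a map from the norm $\|\cdot\|_0$.

\emph{Step 2: gluing.} By Lemma~\ref{free}, each $\iota_k$ is a frame of $\HH$ with inverse $\pi_k$. The matrices $L_k=\pi_k\iota_1|_{z=0}$ form a bounded sequence with constant term $1$. The frames $\iota_kL_k$ of $\HH$ all agree modulo $z$. Hence the transition matrices
\[
T_k=L_{2k}^{-1}\pi_{2k}\iota_kL_k
\]
form a bounded sequence and are equal to $1$ modulo $z$. Choose $\epsilon$ so that $\|T_k-1\|_{k,\epsilon}\le1/10$ for all $k$.

Put $G_1=1$, and let $G_{2k}$ be the sum of the terms of $T_kG_k$ of degree less than $k$ in $z$. Then $G_k\equiv1$ modulo $z$. Moreover $\|G_k-1\|_{k,\epsilon}\le1/2$ by induction. Indeed, passing from $k$ to $2k$ halves the weight of $z$, so
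\[
\|G_{2k}-1\|_{2k,\epsilon}\le\tfrac12\|T_kG_k-1\|_{k,\epsilon}\le\tfrac12\left(\tfrac{11}{10}\cdot\tfrac32-1\right)<\tfrac12.
\]
The frames $\iota_{2k}L_{2k}G_{2k}$ and $\iota_kL_kG_k$ agree modulo $z^k$. Let $\phi$ be their $z$-adic limit.

\emph{Step 3: the properties of $\phi$.} Modulo $z^k$ the frame $\phi$ is represented by the bounded sequence of cocycles $\iota_kL_kG_k$, whose coefficients have compact supports. Its inverse is given by the bounded sequence $(L_kG_k)^{-1}\pi_k$. In particular,
\[
A_a\equiv(L_kG_k)^{-1}\pi_k\,(z\partial_a+\partial_a\Gamma)(\iota_kL_kG_k)\pmod{z^k},
\]
so $A_a$ is Gevrey by (i) and (iii). The same argument applies to the pairing, since $|\langle\alpha,\beta\rangle|\le C\|\alpha\|_0\|\beta\|_0$.

Now set $t=0$. If $u$ is a Gevrey series, the cocycles $\iota_kL_kG_ku$ satisfy Definition~\ref{defs}(2) on the interior of $N$, where $\ell_k=cr$. Conversely, if $\overline W\subset O$, the cocycles in that definition form a bounded sequence for $\|\cdot\|_0$. Applying $(L_kG_k)^{-1}\pi_k$ and (iii), we see that the coordinates of the class are Gevrey.
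\end{proof}

\subsection{The pencil}
For $\sigma>0$, $n\ge0$, and $u=\sum u_jz^j$ put
\[
\|u\|_{(n)}=\sum_j|u_j|\,\sigma^j\frac{n!}{(n+j)!}.
\]
If $u_j$ is a polynomial in $t$, then $|u_j|$ is the sum of the norms of its coefficients. These norms decrease with $n$. Both $\|uv\|_{(n)}$ and $\|vu\|_{(n)}$ are at most $\|u\|_{(0)}\|v\|_{(n)}$.

\begin{lemma}\label{Birkhoff}
Let $\nabla_a=\partial_a+A_a/z$ be a flat connection on $H[[z,t]]$. There is a unique $G\in\End(H)[[z,t]]$ with $G|_{t=0}=1$ such that $G^{-1}\nabla_aG=\partial_a+\Phi_a(t)/z$. If the $A_a$ are Gevrey, then the $\Phi_a$ converge.
\end{lemma}
\begin{proof}
Put $A=\sum t^aA_a$. The radial part of the condition is $z\R G+AG=GB$, where $B$ does not depend on $z$. In degree $n\ge1$ it reads
\[
B^{(n)}-nzG^{(n)}=Y_n,\qquad
Y_n:=A^{(n)}+\sum_{m=1}^{n-1}\left(A^{(m)}G^{(n-m)}-G^{(n-m)}B^{(m)}\right).
\]
This determines $B^{(n)}=Y_n|_{z=0}$ and $G^{(n)}$ uniquely.

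Write $G^{-1}\nabla_aG=\partial_a+C_a$. Flatness gives
\[
(\R+1)C_a=z^{-1}(\partial_aB-[B,C_a]).
\]
By induction on the degree in $t$, only negative powers of $z$ occur in $C_a$. As $C_a$ has at most a simple pole, $C_a=\Phi_a(t)/z$. The same equation then gives $(\R+1)\Phi_a=\partial_aB$.

It remains to prove that $B$ converges. For small $\sigma$ the numbers $a_n=\|A^{(n)}\|_{(0)}$ grow at most geometrically. Put $y_n=\|Y_n\|_{(n-1)}$. Then $|B^{(n)}|\le y_n$. Also $\|G^{(n)}\|_{(n)}\le y_n/\sigma$, because
\[
\frac1n\cdot\frac{n!}{(n+j)!}=\frac{(n-1)!}{((n-1)+(j+1))!}.
\]
Hence $y_n\le a_n+\sigma^{-1}\sum_{m=1}^{n-1}(a_m+y_m)y_{n-m}$. So $\sum y_nx^n$ is majorized by the solution of $y=a+\sigma^{-1}(a+y)y$, $y(0)=0$, where $a=\sum a_nx^n$. This solution converges by the implicit function theorem.
\end{proof}

\section{Identifying the structures}\label{identifying}
\subsection{Flat coordinates}
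Let $s$ be a Gevrey splitting. Choose $W$ so small that Proposition~\ref{frame}(b) applies to $s(H)$. Then $s$ differs from $\phi|_{t=0}$ by a Gevrey matrix depending on $z$ only. After multiplying $\phi$ by this matrix, the connection matrices are still Gevrey. Lemma~\ref{Birkhoff} now gives the unique extension of $s$ in which $\nabla_a=\partial_a+\Phi_a(t)/z$, and the $\Phi_a$ converge.

Flatness means that the 1-form $\Phi$ is closed and that the $\Phi_a$ commute. The operator $\Phi_a(0)$ is multiplication by $\gamma_a$. Hence $\Phi\rho=d\tau$ for a convergent map $\tau$ to $H$ with $\tau(0)=0$, and $\tau$ is a system of coordinates.

By~\S\ref{independence}, the formal coordinates $\tau$ depend only on $(s,\rho)$. Any two such pairs can be treated with the same $W$ and $\Gamma$, so their coordinates are holomorphic functions of each other. This defines the analytic germ $\M$ and proves part~(a) of the main theorem.

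\subsection{Metric and multiplication}
For an even $u\in\End(H)[[z]]$ put $u^\dagger(z)=u(-z)^*$, the adjoint being taken for $\langle\cdot,\cdot\rangle$. At $t=0$ write $(\phi u,\phi v)=\langle\Theta u,v\rangle$ for $u,v\in H$. The series $\Theta$ is Gevrey, $\Theta(0)=1$, and $\Theta^\dagger=\Theta$. The binomial series $\Theta^{-1/2}$ has the same three properties. So $\phi|_{t=0}\Theta^{-1/2}$ is a good Gevrey splitting.

Now let $s$ be any good Gevrey splitting, and let $\eta$ be the pairing written in the frame extending $s$. With $B=\sum t^a\Phi_a$ we have
\[
\R\eta(u,v)=z^{-1}\bigl(\eta(Bu,v)-\eta(u,Bv)\bigr).
\]
If the components of $\eta$ of degree less than $n$ do not depend on $z$, then neither does $z\eta^{(n)}$. Since $\eta$ has no pole, $\eta^{(n)}=0$. By induction $\eta=\langle\cdot,\cdot\rangle$. As $\eta$ is flat, the $\Phi_a$ are self-adjoint.

We finish as in~\cite[\S4.1]{Fedorov}. Transport the metric to $\T_\M$ by $\xi\mapsto\Phi_\xi\rho$; it is constant in the coordinates $\tau$. Define the product by $\Phi_{\xi\circ\xi'}\rho=\Phi_\xi\Phi_{\xi'}\rho$. An operator that commutes with all the $\Phi_a$ is determined by its value on $\rho$, so $\Phi_{\xi\circ\xi'}=\Phi_\xi\Phi_{\xi'}$. Thus the product is commutative and associative, and the flat field corresponding to $\rho$ is its unit. The product does not depend on $(s,\rho)$, because $\Phi$ is the action of $z\nabla$ on $\HH/z\HH$.

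In the coordinates $\tau$ the tensor $c_{abc}=\langle\Phi_a\Phi_b\rho,\Phi_c\rho\rangle$ is symmetric. Its derivative is symmetric too, since the vectors $\Phi_b\rho$ are constant and $d\Phi=0$. So it is the third derivative of a holomorphic potential. This proves part~(b).

\subsection{The connection along $z$}
The next lemma is a Gevrey analogue of Birkhoff's reduction to polynomial form; compare~\cite{Malgrange}.

\begin{lemma}\label{polynomial}
Let $U\in\End(H)[[z]]$ be even and Gevrey, with $U^\dagger=U$ and $U(0)$ nilpotent. There is an even Gevrey series $g$ with $g(0)=0$ and $g^\dagger=-g$ such that $U^g=e^{-g}Ue^g+z^2e^{-g}\partial_z(e^g)$ is a polynomial.
\end{lemma}
\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{(0)}$ and fix $\sigma$ with $\|U\|<\infty$. Since $U(0)$ is nilpotent, we can then choose the norm on $H$ so that $|U(0)|\le\sigma/10$. Consider the closed unit ball in the Banach space of even series $g$ that are divisible by $z^m$ and satisfy $g^\dagger=-g$.

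For such $g$ we have $\|z^2\partial_zg\|\le\sigma\|g\|$. If $u(0)=0$, then $\|ug\|$ and $\|gu\|$ are at most $\|u\|\|g\|/(m+1)$. Now $U^g=U+[U(0),g]+z^2\partial_zg+E(g)$, where
\[
E(g)=[U-U(0),g]+\sum_{n\ge2}\frac{(-\ad g)^nU}{n!}+\sum_{n\ge1}\frac{(-\ad g)^n(z^2\partial_zg)}{(n+1)!}.
\]
Every term is a commutator of $g$ with a series divisible by $z$. So $E$ has Lipschitz constant $O(1/m)$ on the ball.

The operator $\Lambda y=\sum_{j\ge m}y_{j+1}z^j/j$ has norm at most $2/\sigma$. It takes $\dagger$-symmetric series to skew ones, and $\|\Lambda U\|\to0$ as $m\to\infty$. Hence for large $m$ the map
\[
g\mapsto-\Lambda\bigl(U+[U(0),g]+E(g)\bigr)=g-\Lambda U^g
\]
preserves the ball and has Lipschitz constant at most $1/2$. At its fixed point $\Lambda U^g=0$, that is, $\deg U^g\le m$.
\end{proof}

We now prove part~(c). At $t=0$ everything is an orthogonal sum over the components of $Z$, and adding a constant to $f$ changes $z^2\nabla_z$ by a constant. So in choosing the splitting we may assume that $f|_Z=0$. By the Nullstellensatz, $f$ then acts nilpotently on the cohomology sheaves of $(\Omega^\bullet_X,\omega\wedge)$, and hence on $H$.

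By~\eqref{nablaz} and Definition~\ref{defs}, $z^2\nabla_z$ preserves Gevrey classes. So by Proposition~\ref{frame}(b) its matrix in a good Gevrey splitting $s$ is Gevrey. This matrix is $\dagger$-symmetric because the pairing is flat, and its constant term is $-f$. By Lemma~\ref{polynomial}, there is a good Gevrey splitting $se^g$ in which the matrix is a polynomial, say of degree at most $m$.

Let $z^2\nabla_z=z^2\partial_z+\sum U_j(t)z^j$ in the frame extending $se^g$. Commutation with the $\nabla_a$ gives
\[
\R U_j=-\delta_{j0}B-[B,U_{j+1}].
\]
Induction on the degree in $t$ shows that $U_j=0$ for $j>m$. Descending induction on $j$ then shows that all the $U_j$ converge. The main theorem is proved.

\subsection{Relation with the classical constructions}
\emph{Abelian integrals.} Take a point of Fedorov's space $\hat\A$, recalled in~\S\ref{curves}, and let $X$ be the curve with the pole removed. On small discs around the zeros of $\omega=df_0$, the nearby integrals $f_t$ give a solution $\Gamma=f_t-f_0$. It is miniversal by~\cite[\S4.4, \S7.3]{Fedorov}. Restriction to the discs identifies the completion of his direct image at $z=0$ with $(\HH,\nabla)$.

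The $a$-cycles determine a trivial bundle on $\Pro^1$~\cite[\S3.3]{Fedorov}. Its global sections restrict to 1-forms that are holomorphic in $z$ near $0$, so they form a Gevrey splitting. By the uniqueness in Lemma~\ref{Birkhoff}, our pencil for this splitting is the germ of his. The main theorem also covers holomorphic differentials on complete curves, which are excluded in~\cite{Fedorov}.

\emph{Isolated singularities.} Here $\HH_0$ is the completed Brieskorn lattice, and $(\cdot,\cdot)$ is K.~Saito's higher residue pairing up to normalization~\cite{LLS}. The good bases of~\cite{MSaito} consist of classes of holomorphic $d$-forms, so they are Gevrey.

\emph{Calabi--Yau manifolds.} Let $X$ be compact and $\omega=0$. Harmonic forms are killed by $\bar\partial+z\partial$, so they give a good Gevrey splitting. The resulting formal Frobenius manifold is that of~\cite{BK}, in the form given in~\cite{Barannikov}. Thus its potential converges on the whole extended moduli germ.

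\section{Primitive sections for abelian integrals}\label{curves}
We now use the notation of~\cite{Fedorov}. A point of $\hat\A$ is a quadruple $(X,p,f,\Delta)$. Here $X$ is a complete curve of genus $g$, and $f$ is an abelian integral whose only pole, of order $n$, is at $p$. The group $\Delta\subset H_1(X,\Z)$ of $a$-cycles is maximal isotropic. The periods of $\omega=df$ are locally constant on $\hat\A$.

For $2\le k\le n$ let $\rho_k$ be the differential with zero $a$-periods whose only pole is at $p$, with polar part $x^{-k}dx$, where $x=f^{-1/n}$. It is a primitive section on the set $\hat\A_k$ where $\rho_k$ and $\omega$ have no common zero. In~\cite[\S6.2]{Fedorov} this set is shown to be non-empty if the periods are generic or if $n>k+2g$.

\begin{theorem}
Let $\rho\not\equiv0$ be a holomorphic family of differentials over a connected open subset of $\hat\A$. Suppose that $\rho$ is regular away from $p$, has a pole of order at most $n$ at $p$, and has constant $a$-periods and constant polar part in the coordinate $x$. Then $\rho$ and $\omega$ have common zeros only over a proper analytic subset. In particular, $\hat\A_k$ is dense in $\hat\A$ for all $g$, $n$, $k$ and all periods.
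\end{theorem}
\begin{proof}
The locus in question is analytic, because the zero divisor of $\omega$ is finite over the base. By~\cite[\S4.4, \S7.3]{Fedorov}, $\hat\A$ is locally the product of the miniversal unfoldings of the germs of $f$ at the zeros of $\omega$. So the zeros $q_i$ are simple on a dense open set, and there the critical values $u_i=f(q_i)$ are local coordinates. If the theorem fails, we may assume that $\rho(q_1)=0$ identically on such a coordinate chart.

We use Rauch's variation. Since the periods are constant, $\partial/\partial u_1$ has a unique lift to the universal curve that kills $f$. This lift is regular away from the $q_i$, and at $p$ it kills $x$. Let $\dot\rho$ be the Lie derivative of $\rho$ along it. Then $\dot\rho$ is regular at $p$ and has zero $a$-periods.

Near $q_i$ write $f=u_i+y^2$ and $\rho=r_i(y,u)\,dy$. Then
\[
\dot\rho=\left(\frac{\partial r_i}{\partial u_1}-\delta_{i1}\frac\partial{\partial y}\frac{r_i}{2y}\right)dy.
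\]
As $r_1(0,u)=0$, the differential $\dot\rho$ is holomorphic everywhere, hence zero. For $r_1=\sum c_my^m$ this gives $\partial c_m/\partial u_1=\frac{m+1}2c_{m+2}$. Since $c_0=0$, all the even coefficients vanish. Thus the function $w=\rho/\omega$ is invariant under $y\mapsto-y$ near $q_1$, and so is $f$.

The group of periods is countable. We can therefore fix a point of the chart at which $\rho\ne0$ and no difference $u_i-u_j$ with $i\ne j$ is a period. The meromorphic function $w$ vanishes at $p$, so it is not constant. Its poles are simple and lie among the $q_i$.

The germ $\{(y,-y)\}$ lies on an irreducible component of the curve $\{w(a)=w(b)\}\subset X\times X$. Let $\Sigma$ be the normalization of this component. The projections $\pr_1,\pr_2:\Sigma\to X$ are surjective and distinct. By analytic continuation, $f\circ\pr_1=f\circ\pr_2$ modulo periods.

Choose $o\in\Sigma$ such that $\pr_1(o)$ is a pole $q_i$ of $w$. Then $\pr_2(o)$ is also a pole $q_j$, and $u_i-u_j$ is a period. So $j=i$. But $1/w$ is a local coordinate at $q_i$, and $w\circ\pr_1=w\circ\pr_2$. Hence $\pr_1=\pr_2$ near $o$, and therefore everywhere. This is a contradiction.
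\end{proof}

\section{Appendix: Proof of Lemma~\ref{homotopy}}
\subsection{A parametrix at the scale $\ell$}
Write $D=\bar\partial+\theta$, where $\theta$ is a bundle map. Take a maximal family of points $x_\beta\in Y$ such that the balls $\Ball(x_\beta,\ell_\beta/4)$ are disjoint, where $\ell_\beta=\ell(x_\beta)$. Since $\ell$ is $c$-Lipschitz, the balls $\Ball(x_\beta,2\ell_\beta/3)$ cover $Y$. The family $\Ball(x_\beta,10\ell_\beta)$ is locally finite in $Y$, with multiplicity bounded independently of $\ell$.

Choose a partition of unity $\psi_\beta$ with supports in $\Ball(x_\beta,\ell_\beta)$. Choose functions $\tilde\psi_\beta$ equal to $1$ on these balls and supported in $\Ball(x_\beta,2\ell_\beta)$. We can arrange that the derivatives of order $m$ of both are $O(\ell_\beta^{-m})$; see~\cite[\S1.4]{Hormander}.

Let $I_\beta$ be the Bochner--Martinelli--Koppelman operator in a chart containing $\Ball(x_\beta,r)$, applied componentwise. It satisfies $[\bar\partial,I_\beta]=1$ on compactly supported forms. Its kernel consists of first derivatives of the Newtonian kernel. So it is homogeneous of degree $1-2d$, and on a ball $I_\beta$ gains one derivative in each space $C^{m+1/2}$~\cite[Ch.~4]{GT}. Put
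\[
Q=\sum_\beta\tilde\psi_\beta I_\beta\psi_\beta,\qquad S=1-[D,Q].
\]
The operator $S$ commutes with $D$, and
\[
S=\sum_\beta\left(\tilde\psi_\beta I_\beta(\bar\partial\psi_\beta)-(\bar\partial\tilde\psi_\beta)I_\beta\psi_\beta-\tilde\psi_\beta[\theta,I_\beta]\psi_\beta\right).
\]
Rescale $\Ball(x_\beta,\ell_\beta)$ to unit size. Then $I_\beta$ acquires the factor $\ell_\beta$, which compensates for the derivative of a cut-off function. It follows that both $Q$ and $S$ satisfy the assertions of Lemma~\ref{homotopy}(a), with a constant independent of $\ell$.

\subsection{A contraction of $\F_N$}
Fix one scale, and let $Q_0$, $S_0$ be the corresponding operators. With $\kappa$ and $\chi$ as in~\S\ref{localization}, the operators $T=\chi S_0$ and $\kappa+\chi Q_0$ preserve $\F_N$, and
\[
[D,\kappa+\chi Q_0]=1-T.
\]
The operator $T$ gains one derivative. So it is compact on the Banach space of $C^{3/2}$ sections supported in $N$. By Riesz theory, for large $m$ this space is the topological direct sum of the finite-dimensional kernel of $(1-T)^m$ and its image, and $1-T$ is invertible on the image.

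If $(1-T)a$ is smooth, then so is $a$. Hence
\[
\F_N=\ker(1-T)^m\oplus(1-T)^m\F_N
\]
as complexes, and $1-T$ is bijective on the second summand. On this summand put $\pi_0=0$ and $h_0=(\kappa+\chi Q_0)(1-T)^{-1}$. Then $[D,h_0]=1$ there, so the first summand carries all the cohomology. On the first summand choose any contraction. We obtain a contraction $(\iota,\pi_0,h_0)$ of $\F_N$, with $\pi_0$ and $h_0$ bounded in the $C^{3/2}$ norm.

\subsection{End of the proof}
For an arbitrary scale set
\[
h'=Q+\kappa S,\qquad h''=h_0\chi S,\qquad\pi=\pi_0\chi S.
\]
Then
\[
[D,h'+h'']=(1-S)+(1-\chi)S+(1-\iota\pi_0)\chi S=1-\iota\pi.
\]
Since $\iota$ induces an isomorphism on cohomology, $\pi\iota=1$. Property~(a) follows from the corresponding properties of $Q$ and $S$, as $\kappa$ is smooth on $\overline W$. Because $\ell=cr$ on $N$, the section $\chi Sa$ depends only on the restriction of $a$ to $\{\delta\le r/2\}$, and
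\[
\|\chi Sa\|_{C^{3/2}}\le C\sup\{|a|_{0,y}:\delta(y)\le r/2\}.
\]
This gives~(b).\qed

\end{document}
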